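# A parity proof of the formula for the Khovanov homology of (3,n)-torus links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Turner–Stošić formula for the rational Khovanov homology of the torus links $T(3,n)$. Over the algebra $X^2=u$, we build the complex one homological degree at a time. The connecting maps are then alternately zero and injective, so the homology follows by subtracting graded ranks. The proof uses no spectral sequence and does not use Lee's theorem. Its only base case is the unknot. A short supplement gives the integral homology.

## 1. The theorem and its known proofs

Let $T(3,n)$ be the closure of the positive braid $(\sigma_1\sigma_2)^n$. For odd $i\ge3$ define $p_i$ by
$$p_{4r+3}=q^{6r+5},\qquad p_{4r+5}=q^{6r+7}+q^{6r+9}\qquad(r\ge0).$$

**Theorem 1** (Turner, Stošić). *Let $n=3N+\varepsilon\ge1$ with $\varepsilon\in\{-1,0,1\}$. The Poincaré polynomial $P_n=\sum t^iq^j\dim Kh^{i,j}(T(3,n);\mathbb Q)$ is given by*
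$$q^{-2n}P_n=q^{-3}+q^{-1}+(1+t^{-1}q^{-4})\sum_{\substack{3\le i\le 4N+\varepsilon\\ i\text{ odd}}}t^ip_i\;+\;\delta_{\varepsilon,0}\,t^{4N}q^{6N}(q^{-3}+3q^{-1}+2q).$$

Turner [T, Theorem 3.1] states the result for the mirror images, whose Poincaré polynomials are $P_n(t^{-1},q^{-1})$ by duality [K1]. His parts (i), (ii), (iii) are the cases $\varepsilon=0,1,-1$.

**Known proofs.**

- Turner [T] and Stošić [St, Theorem 8] proved the theorem independently. Turner uses a skein spectral sequence. Stošić, whose proof is the shortest I know, uses the skein exact sequence directly. Both make three separate induction steps, one for each residue of $n$ modulo 3. The skein argument leaves some groups undetermined. These are settled one bidegree at a time, using Lee's spectral sequence and Lee's computation of its limit for knots and links [L].
- Gillam [G] obtains the homology over $\mathbb Z[\frac12]$ from the skein sequence and Rasmussen's theorem on the invariant of closed surfaces.
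- Chandler, Lowrance, Sazdanović and Summers [CLSS] obtain the integral homology. They combine Turner's result, Benheddi's mod 2 computation [Be] and several spectral sequences.
- Schütz [Sc] determines the integral Bar-Natan complex by delooping and Gaussian elimination in tangle complexes.

**What is new.** The contribution is the proof. Like Turner and Stošić, I resolve one crossing at a time. The resulting list of unlinks (Lemma 3) is theirs, and it is proved in full below. Everything after that list is replaced by two observations.

1. For a positive 3-braid knot, a chain-level identity $(X_1-X_2)(X_2-X_3)=0$ shows that $u$ kills the deformed homology in positive degrees. This replaces Lee's theorem and Lee's spectral sequence.
2. When the crossings are grouped by homological degree, each connecting map is of one of two kinds. Either it goes from a torsion module to a free module, and is zero. Or it goes between free modules of equal rank and has torsion cokernel, and is injective. This replaces the three induction steps and all the arguments about individual bidegrees.

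## 2. Conventions

Let $R=\mathbb Q[u]$ and $A=R[X]/(X^2-u)$, with multiplication $\mu$ and comultiplication
$$\Delta(a)=(a\otimes1)(X\otimes1+1\otimes X).$$
The basis elements $1,X$ have quantum degrees $1,-1$, and $u$ has degree $-4$. Thus $A$ has graded rank $[2]=q+q^{-1}$ over $R$. This is the graded form of Lee's deformation [L, BN, K2].

For a diagram $D$, let $C(D)$ be the *unnormalised* cube complex built from $A$, and let $H(D)$ be its homology. A resolution with $i$ one-smoothings and $c$ circles contributes $q^iA^{\otimes c}$ in homological degree $i$. Powers of $q$ denote shifts of the quantum grading.

The quotient $C(D)/uC(D)$ is the unnormalised Khovanov complex. For the standard diagram of $T(3,n)$, normalising it means multiplying by $q^{2n}$.

The one result we quote is invariance [BN; K2, Proposition 6]: after the shift by $(-n_-,\,n_+-2n_-)$, the bigraded $R$-module $H(D)$ is unchanged by Reidemeister moves. We use it in the following form.

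> **(U)** Let $E$ be a diagram of the $c$-component unlink with $\ell$ crossings, of which $\nu$ are negative. Then $H(E)\cong q^{3\nu-\ell}A^{\otimes c}$, concentrated in homological degree $\nu$.

The 0-smoothing of $\sigma_i$ is the identity braid. Its 1-smoothing is the cap–cup tangle $e_i$.

## 3. Proof of Theorem 1

### Knots give torsion modules

**Lemma 2.** *If the closure $D$ of a positive 3-braid is a knot, then $uH^i(D)=0$ for all $i>0$.*

*Proof.* A point $x$ on $D$ defines a chain map $X_x$, which multiplies by $X$ on the circle through $x$.

Suppose $x$ and $y$ lie on one strand, on either side of a crossing. Then $X_x+X_y$ is null-homotopic; we recall the argument from [HN, AD]. The complex $C(D)$ is the cone of the saddle map $f$ at that crossing. Let $g$ be the reverse saddle. On each resolution, $fg$ and $gf$ are $\mu\Delta$ or $\Delta\mu$, and either one is multiplication by $X_x+X_y$. So $g$ is the required homotopy.

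Now mark points $1,2,3$, from left to right, at one level of the braid. Each passage through a crossing changes the position of a strand by one. So in travelling along the knot from point 1 to point 2, or from point 2 to point 3, we pass through crossings an odd number of times. Hence $X_1=-X_2=X_3$ on homology, and
$$(X_1-X_2)(X_2-X_3)=-4u\quad\text{on }H(D).$$

On the other hand, a resolution in degree $i>0$ contains a 1-smoothing. The first one after the marked level joins point 2 to point 1 or to point 3. So $(X_1-X_2)(X_2-X_3)$ is zero on $C^i(D)$. ∎

### Crossings give free modules

Let $D_k$ be the closure of the first $k$ letters of $\sigma_1\sigma_2\sigma_1\sigma_2\cdots$, so that $D_{2n}=T(3,n)$. The 0-smoothing of its last crossing is $D_{k-1}$. Call the 1-smoothing $E_k$.

**Lemma 3.** *The diagram $E_k$ is an unlink. Its numbers $c_k$ of components and $\nu_k$ of negative crossings satisfy $c_{k+6}=c_k$ and $\nu_{k+6}=\nu_k+4$, with the following initial values.*

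| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $E_k$ reduces to the closure of | $e_1$ | $\sigma_1e_2$ | $e_2e_1$ | $e_1e_2$ | $\sigma_1e_2e_1$ | $e_2$ |
| $c_k$ | 2 | 1 | 1 | 1 | 1 | 2 |
| $\nu_k$ | 0 | 0 | 1 | 2 | 3 | 3 |

*Proof.* Let $\{a,b\}=\{1,2\}$. A Reidemeister II move gives $\sigma_a\sigma_be_a\to e_be_a$, and a Reidemeister I move gives $\sigma_be_b\to e_b$. Each removes exactly one negative crossing.

Apply these moves alternately at the end of the word, and use $e_ae_be_a=e_a$. Four moves turn $E_{k+6}$ into $E_k$. For $k=1,\dots,6$, the words in the table are reached after $0,0,1,2,2,3$ moves respectively. Their closures have no crossings, apart from a positive kink for $k=2$ and a negative kink for $k=5$. ∎

The kernel of the projection $C(D_k)\to C(D_{k-1})$ is $C(E_k)$, shifted by 1 in both gradings. By (U), its homology is free, lies in degree $\nu_k+1$, and has graded rank $q^{3\nu_k-k+2}[2]^{c_k}$:

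| $k$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| degree | 2 | 3 | 4 | 4 | 5 | 5 |
| graded rank | $q^2[2]$ | $q^4[2]$ | $q^6[2]$ | $q^5[2]^2$ | $q^7[2]^2$ | $q^6[2]$ |

Increasing $k$ by 6 adds 4 to the degree and multiplies the rank by $q^6$.

We group the crossings by this degree. For $m\ge1$ put $C_m=C(D_k)$, where $k$ is the largest index with $\nu_k+1=m$. Thus $C_1,C_2,\dots$ correspond to $k=2,3,4,6,8,9,10,12,\dots$, and
$$C_{4N+\varepsilon}=C(T(3,3N+\varepsilon))\qquad(\varepsilon=-1,0,1).$$
In particular, **for odd $m$, $C_m$ is the complex of a knot.**

The kernel of $C_m\to C_{m-1}$ is either one of the kernels in the table or an extension of two with the same degree. So its homology is a free module $W_m$, concentrated in degree $m$. The graded ranks $w_m$ of these modules are
$$w_2=q^2[2],\quad w_3=q^4[2],\quad w_4=(q^4+2q^6)[2],\quad w_5=(2q^6+q^8)[2],\quad w_{m+4}=q^6w_m.$$
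Hence **for odd $m\ge3$, $W_{m-1}$ and $W_m$ have the same ungraded rank**, and
$$w_m-w_{m-1}=(1-q^{-4})\,p_m.\tag{1}$$

### The parity argument

**Proposition 4.** *The nonzero homology modules of $C_m$ are:*

- *$q^{-2}A$ in degree $0$;*
- *in each odd degree $i$ with $3\le i\le m$, a module $M_i$ that is killed by $u$ and has graded dimension $p_i$;*
- *$W_m$ in degree $m$, if $m$ is even.*

*Proof.* For $m=1$ this is (U), since $D_2$ is an unknot with two positive crossings.

Let $m\ge2$ and assume the statement for $m-1$. The long exact sequence of $C_m\to C_{m-1}$ shows that the homology changes only in degrees $m-1$ and $m$. There it reads
$$0\to H^{m-1}(C_m)\to H^{m-1}(C_{m-1})\xrightarrow{\ \partial\ }W_m\to H^m(C_m)\to0 .$$

If $m$ is even, the source of $\partial$ is torsion and its target is free. So $\partial=0$. Thus $H^{m-1}$ is unchanged and $H^m(C_m)=W_m$.

If $m$ is odd, $\partial\colon W_{m-1}\to W_m$ is a map between free modules of equal rank. Its cokernel $M_m=H^m(C_m)$ is killed by $u$, by Lemma 2. So $\partial$ is injective, and $H^{m-1}(C_m)=0$. Since $R$ has graded dimension $1/(1-q^{-4})$, equation (1) shows that $M_m$ has graded dimension $p_m$. ∎

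*Proof of Theorem 1.* Let $C=C_{4N+\varepsilon}$. The sequence $0\to q^{-4}C\xrightarrow{u}C\to C/uC\to0$ gives
$$0\to H^i(C)/uH^i(C)\to H^i(C/uC)\to q^{-4}\ker\big(u\mid H^{i+1}(C)\big)\to0.\tag{2}$$
So each $M_i$ contributes $(1+t^{-1}q^{-4})t^ip_i$, and each free module contributes its graded rank. The free modules give $q^{-3}+q^{-1}$ in degree 0 and, when $\varepsilon=0$,
$$w_{4N}=q^{6N}(q^{-3}+3q^{-1}+2q)$$
in degree $4N$. Multiplying by $q^{2n}$ gives $P_n$. ∎

Turner's corollary on width can be read off from the formula. For $N\ge1$ and $n=3N,\,3N+1,\,3N+2$, the values of $j-2i-2n$ that occur are $-1,-3,\dots,-2N-3$. So the homology occupies exactly $N+2$ diagonals.

The proof above works unchanged over any field of characteristic other than 2.

## 4. Supplement: integer coefficients

This section is not needed for Theorem 1. It shows that the same argument recovers the integral homology found in [CLSS] and [Sc].

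**Theorem 5.** *Let $n=3N+\varepsilon$ be as in Theorem 1. The torsion of $Kh(T(3,n);\mathbb Z)$ consists of one $\mathbb Z/2$ in bidegree $(4r+3,\ 2n+6r+3)$ for each $r\ge0$ with $4r+3\le4N+\varepsilon$.*

*Proof.* Now take $R=\mathbb Z[h]$ with $\deg h=-2$, and
$$A=R[X]/(X^2-hX),\qquad\Delta(a)=(a\otimes1)(X\otimes1+1\otimes X-h).$$
The quoted invariance theorem covers this algebra too, so (U) still holds. Put $z=2X-h$, so that $z^2=h^2$.

In the proof of Lemma 2, the null-homotopic map becomes $X_x+X_y-h$. For a knot we get $X_1=h-X_2=X_3$ on homology, and $h^2$ kills the homology in positive degrees.

The proof of Proposition 4 then gives the same list of modules, with two changes. The module $M_i$ is killed by $h^2$. Its graded rank as an abelian group is
$$(w_i-w_{i-1})/(1-q^{-2})=(1+q^{-2})p_i.$$
We claim that
$$M_{4r+3}\cong q^{6r+4}A/(z),\qquad M_{4r+5}\cong q^{6r+8}A/(h^2).\tag{3}$$
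The right-hand sides are free abelian groups with exactly these graded ranks. So it suffices to show that each $M_i$ is cyclic over $A$, and that $z$ kills $M_{4r+3}$.

We use one remark. If every component of an unlink diagram carries a marked point, then its homology is cyclic over the $R$-algebra generated by the marked-point operators. This is clear for a crossingless diagram. It persists under a Reidemeister move, because the invariance maps of [BN] are local and so commute with $X_x$ for $x$ outside the disc of the move. A point can be slid out of that disc at the cost of possibly replacing $X_x$ by $h-X_x$.

*The case $i=4r+3$.* Mark the level just before the last crossing of $D_{6r+4}$. Up to a shift, $W_i$ is the homology of the unknot $E_{6r+4}$. So it is cyclic over $A$, and $X_2=X_3$ on it. On its quotient $M_i$ we also have $X_2+X_3=h$. Hence $zM_i=0$.

*The case $i=4r+5$.* Write the braid as $\beta\sigma_1\sigma_2$, where $\beta=(\sigma_1\sigma_2)^{3r+3}$ is a pure braid. Mark the level between the last two crossings. Rotation through $\pi$ is a symmetry of the closed diagram on $S^2$ that exchanges these two crossings. Put
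$$S=A^{\otimes3},\qquad I=(X_1-X_2),\qquad J=(X_2-X_3).$$

The kernel of $C_i\to C_{i-1}$ is built from the closures of $\beta e_1$, $\beta e_2$ and $\beta e_1e_2$. By the moves of Lemma 3 and the symmetry, these are unlinks with 2, 2 and 1 components, each with $4r+4$ negative crossings. By the remark, their homologies are quotients of $S/I$, $S/J$ and $S/(I+J)$. Comparing ranks over $R$ shows that they equal these modules. So, omitting shifts,
$$W_i=\ker\big(S/I\oplus S/J\to S/(I+J)\big).$$

The second component of this map is onto, because its cokernel is $H^{4r+5}(E_{6r+8})=0$. By symmetry so is the first. Both are homogeneous and $S$-linear, so they are the quotient maps up to sign. Therefore $W_i\cong S/(I\cap J)$, which is cyclic over $S$. On its quotient $M_i$ we have $X_1=h-X_2=X_3$, so $M_i$ is cyclic over $A$. This proves (3).

Finally, use (2) with $h$ in place of $u$ and $q^{-2}$ in place of $q^{-4}$. Every $H^i(C)$ is a free abelian group, so the torsion of $H^i(C/hC)$ is that of $H^i(C)/hH^i(C)$. By (3), torsion occurs only for $i=4r+3$. There the quotient is $A/(z,h)=\mathbb Z[X]/(X^2,2X)$, whose torsion is one $\mathbb Z/2$, generated by $X$ in quantum degree $6r+3$. Normalising adds $2n$ to this degree. ∎

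## References

- [AD] A. Alishahi and N. Dowlin, *The Lee spectral sequence, unknotting number, and the knight move conjecture*, Topology Appl. 254 (2019), 29–38; arXiv:1710.07875.
- [BN] D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005), 1443–1499.
- [Be] M. Benheddi, *Khovanov homology of torus links: structure and computations*, PhD thesis, Université de Genève, 2017.
- [CLSS] A. Chandler, A. Lowrance, R. Sazdanović and V. Summers, *Torsion in thin regions of Khovanov homology*, Canad. J. Math. 74 (2022); arXiv:1903.05760.
- [G] W. D. Gillam, *Knot homology of (3,m) torus knots*, J. Knot Theory Ramifications 21 (2012), 1250072.
- [HN] M. Hedden and Y. Ni, *Khovanov module and the detection of unlinks*, Geom. Topol. 17 (2013), 3027–3076.
- [K1] M. Khovanov, *A categorification of the Jones polynomial*, Duke Math. J. 101 (2000), 359–426.
- [K2] M. Khovanov, *Link homology and Frobenius extensions*, Fund. Math. 190 (2006), 179–190; arXiv:math/0411447.
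- [L] E. S. Lee, *An endomorphism of the Khovanov invariant*, Adv. Math. 197 (2005), 554–586.
- [Sc] D. Schütz, *On the Khovanov homology of 3-braids*, arXiv:2501.11547.
- [St] M. Stošić, *Homology of torus links*, arXiv:math/0606656.
- [T] P. Turner, *A spectral sequence for Khovanov homology with an application to (3,q)-torus links*, Algebr. Geom. Topol. 8 (2008), 869–884; arXiv:math/0606369.

Numbered statements are cited from the arXiv versions.
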